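# Tight Approximation Ratios for Source Location and Star Survivable Network Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Source Location (SL) asks for a cheapest set of sources that gives each node $v$ of a graph connectivity at least $d_v$. For undirected graphs with node capacities, Kortsarz and Nutov obtained ratio $\min\{p^*\ln k,k\}\cdot O(\ln k)$, where $k$ is the largest demand and $p^*$ is the largest bonus of a source. They also obtained $O(k)$ for edge-connectivity, and $O(\ln^2k)$ for Survivable Network instances whose edges of positive cost form a star.

We determine the approximation thresholds of these problems in terms of $k$, including the leading constants. A deterministic greedy algorithm has ratio $\ln k+O(1)$ for the edge-connectivity version of SL and for its versions with unit node capacities. It has ratio $2\ln k+O(1)$ for arbitrary capacities and for Star Survivable Network, and $3\ln k+O(1)$ for the latter problem with node-costs. Improving any of the constants $1,2,3$ is NP-hard.

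## 1 Introduction

Source Location problems ask where to place sources in a network so that every node is sufficiently well connected to them. Throughout, graphs are undirected and may have parallel edges, paths are simple, costs are non-negative, and instances are assumed to be feasible.

> **Source Location (SL)**
> *Instance:* A graph $G=(V,E)$, a cost $c_v$ and an integer demand $d_v$ for each node, and a connectivity function $\psi$.
> *Objective:* Minimize $c(S)$ over the sets $S\subseteq V$ with $\psi(S,v)\ge d_v$ for all $v\in V$.

Let $k=\max_v d_v$. The following class of connectivity functions was introduced by Kortsarz and Nutov [13].

**Definition 1.** Let each node $u$ have an integer *capacity* $q_u$ and an integer *bonus* $p_u$, with $1\le q_u\le p_u\le k$. Consider the largest number of edge-disjoint paths from $S\setminus\{v\}$ to $v$ such that each $u\ne v$ lies on at most $q_u$ of them. Then $\lambda^{p,q}_G(S,v)$ is this number, increased by $p_v$ if $v\in S$. **Survivable SL** is SL with $\psi=\lambda_G^{p,q}$.

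Write $p^*=\max_u p_u$, and let $q_{\min}$ and $q_{\max}$ be the smallest and largest capacity. Three of the four standard versions of SL are survivable.

1. **$\lambda$-SL** (edge-disjoint paths) is the case $p\equiv q\equiv k$.
2. **$\hat\kappa$-SL** (paths that share only $v$) is the case $p\equiv k$, $q\equiv1$.
3. **$\kappa'$-SL**, due to Fukunaga [10], is the case $q\equiv1$.

In the fourth version, **$\kappa$-SL**, the paths may share nodes of $S\cup\{v\}$ but no other nodes, and the demand of a source counts as satisfied.

In Definition 1 the first node of a path uses capacity. The definition in [13] is worded in terms of internal nodes, but its examples and its reduction to augmentation both count the first node, and we follow them. Otherwise $q\equiv1$ would give the paths of $\kappa$-SL, where Theorem 3(iv) below excludes every ratio $o(k)$.

Greedy algorithms give ratio $O(\ln\sum_v d_v)$ for all four versions [2, 10, 13, 16], and this is the right order in terms of the total demand [16]. In terms of $k$, Fukunaga [10] gave ratio $O(k\ln k)$ for $\kappa'$-SL. Kortsarz and Nutov [13] gave $\min\{p^*\ln k,k\}\cdot O(1+\ln(k/q_{\min}))$ for Survivable SL. For $\lambda$-SL and $\hat\kappa$-SL these ratios are at least linear in $k$. Table 1 compares them with our results.

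| Problem | Previous ratio | New ratio | NP-hard ratio |
|---|---|---|---|
| $\lambda$-SL | $O(k)$ [13] | $\ln k+1$ | $(1-\varepsilon)\ln k$ |
| $\hat\kappa$-SL | $O(k\ln k)$ [10] | $\ln k+4$ | $(1-\varepsilon)\ln k$ |
| $\kappa'$-SL | $\min\{p^*\ln k,k\}\,O(\ln k)$ [13] | $\ln k+4$ | $(1-\varepsilon)\ln k$ |
| Survivable SL | $\min\{p^*\ln k,k\}\,O(\ln k)$ [13] | $2\ln k+4$ | $(2-\varepsilon)\ln k$ |
| Star-SN | $O(\ln^2k)$ [13] | $2\ln k+5$ | $(2-\varepsilon)\ln k$ |
| Star-NA, node-costs | $\min\{p^*\ln k,k\}\,O(\ln k)$ [13] | $3\ln k+5$ | $(3-\varepsilon)\ln k$ |

*Table 1. Approximability in terms of $k$. The last two columns are proved in this paper. The last two problems are defined below.*

**Theorem 1.** *Survivable SL admits ratio $\ln(k\,q_{\max}/q_{\min})+4$. If $q\equiv k$, it admits ratio $\ln k+1$.*

**Corollary 1.** *$\lambda$-SL admits ratio $\ln k+1$. Both $\hat\kappa$-SL and $\kappa'$-SL, with arbitrary bonuses, admit ratio $\ln k+4$.*

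The same algorithm handles requirements between arbitrary pairs of nodes. Let $\lambda^q_G(u,v)$ be the largest number of edge-disjoint $uv$-paths such that each $w\notin\{u,v\}$ lies on at most $q_w$ of them.

> **Star Survivable Network (Star-SN)**
> *Instance:* A graph with node capacities $q$ and edge-costs, in which all edges of positive cost are incident to one node $a$, and integer requirements $r_{uv}$ on a set $D$ of node pairs.
> *Objective:* Minimize the cost of a subgraph $G'$ with $\lambda^q_{G'}(u,v)\ge r_{uv}$ for all $uv\in D$.

Here $k$ is the largest requirement, $1\le q_u\le k$, and $n$ is the number of nodes. The problem originates in [12]. Its best previous ratio was $O(\min\{\ln n,\ \ln k\cdot(1+\ln(k/q_{\min}))\})$ [13].

**Theorem 2.** *Star-SN admits ratio $2\ln\min\{n,k/q_{\min}\}+5$.*

The leading terms of these ratios are optimal. For Theorem 1 this holds over the whole range of $q_{\max}/q_{\min}$.

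**Theorem 3.** *For every fixed $\varepsilon>0$, each of the following ratios is NP-hard to achieve, where in (i)–(iii) the number $k$ is part of the input.*

- *(i) $(1-\varepsilon)\ln k$ for $\lambda$-SL, for $\hat\kappa$-SL, and for $\kappa'$-SL with $p\equiv1$.*
- *(ii) $(1+\theta-\varepsilon)\ln k$ for Survivable SL with $q_{\max}/q_{\min}\le k^\theta$, for each fixed $\theta\in[0,1]$.*
- *(iii) $(2-\varepsilon)\ln k$ for Star-SN with $q\equiv1$, and $(3-\varepsilon)\ln k$ for Star-NA with node-costs.*
- *(iv) $k-2-\varepsilon$ for $\kappa$-SL, for each fixed $k\ge4$.*

## 2 SL and SN as augmentation problems

Following [10, 13], we derive Theorems 1 and 2 from one augmentation problem.

> **Survivable Star Network Augmentation (Star-NA)**
> *Instance:* A graph $G=(V,E)$ with node capacities $q$, a set $F$ of additional edges incident to a node $a$, costs on $F$ or on $V$, and requirements $r_{uv}$ for $uv\in D$.
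> *Objective:* Minimize the cost of $I\subseteq F$ subject to $\lambda^q_{G+I}(u,v)\ge r_{uv}$ for all $uv\in D$.

With node-costs, $I$ pays once for each node that it touches. An instance is *centered* if every pair in $D$ contains $a$.

Let $U=V\setminus\{a\}$. For $z\in U$ let $F_z$ be the set of edges $az$ in $F$, and for $S\subseteq U$ let $F_S=\bigcup_{z\in S}F_z$. Put
$$p^*=\min\{k,\max_{z}|F_z|\},\qquad \gamma=\min\{n,k/q_{\min}\}.$$

**Observation 1 ([13]).** *Star-SN is a special case of Star-NA with edge-costs. Survivable SL is a special case of centered Star-NA with node-costs.*

*Proof.* For Star-SN, put the edges of cost zero in $G$ and the others in $F$.

For SL, add a node $a$ of cost $0$ and capacity $q_{\min}$. For each $v$, put $p_v$ edges $av$ in $F$ and set $r_{av}=d_v$. An $av$-path in $G+F_S$ is either an edge $av$, or an edge $au$ with $u\in S\setminus\{v\}$ followed by a $uv$-path in $G$. Since $p_u\ge q_u$, we get $\lambda^q_{G+F_S}(a,v)=\lambda_G^{p,q}(S,v)$. ∎

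Theorems 1 and 2 are therefore consequences of the next statement.

**Theorem 4.** *Star-NA admits deterministic polynomial time algorithms with the following ratios.*

- *(i) $2\ln\gamma+5$ for edge-costs.*
- *(ii) $\ln p^*+2\ln\gamma+5$ for node-costs.*
- *(iii) $\ln(k\,q_{\max}/q_{\min})+4$ for node-costs on centered instances.*
- *(iv) $\ln p^*+1$ for node-costs when $q\equiv k$.*

The algorithm of [13] raises connectivity one unit at a time and pays for every round. We instead run the greedy algorithm once, on a new progress function.

As in the algorithm of Chuzhoy and Khanna [4], we sample sets $W$ of terminals and relax the instance to an element-connectivity instance on $W$. The solutions of each relaxation are the spanning sets of a matroid. This is the element-connectivity form of a contrapolymatroid theorem of Frank [9] (see also [1]), and it rests on an uncrossing property from [8]. We include a proof.

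The new step is to cover the *average of the rank functions* of these matroids, rather than solving the relaxations separately. One edge changes this average by at most $1$, however many demand pairs it helps. On the other hand, every infeasible set falls short of the maximum by $\Omega(1/\gamma^2)$. The greedy ratio is the logarithm of the quotient of these two quantities.

For the lower bounds we extend the Set Cover reduction of Feige [7], in its Label Cover form [6, 14], to covering a cube by boxes. The product structure lets a graph with maximum requirement $k$ encode almost $k^2$ or $k^3$ points.

## 3 Proof of Theorem 4

We begin with a variant of Wolsey's analysis [17] of the greedy algorithm. Let $g$ be a non-decreasing submodular function on a groundset $Z$ with $g(\emptyset)=0$, and write $g_S(z)=g(S\cup\{z\})-g(S)$. Call $S$ a *cover* if $g(S)=g(Z)$. Starting from $S=\emptyset$, the greedy algorithm repeatedly adds an element with $g_S(z)>0$ whose *price* $c_z/g_S(z)$ is smallest, until $S$ is a cover.

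**Lemma 1.** *Let $0<\eta\le\beta$. Suppose that $g(\{z\})\le\beta$ for all $z$, and that $g(S)\le g(Z)-\eta$ whenever $S$ is not a cover. Then the greedy algorithm has ratio $1+\ln(\beta/\eta)$.*

*Proof.* Let $O$ be a cheapest cover. For $\xi>0$, let $R(\xi)$ be the total increase of $g$ in the steps whose price exceeds $\xi$. The cost of the greedy solution is $\int_0^\infty R(\xi)\,d\xi$.

Suppose that some step has price exceeding $\xi$, and let $S$ be the set just before the first such step. Take an inclusion-minimal $O'\subseteq O$ for which $S\cup O'$ is a cover. For $z\in O'$, submodularity and minimality give
$$g_S(z)\ \ge\ g(S\cup O')-g(S\cup (O'\setminus\{z\}))\ \ge\ \eta .$$
Submodularity and the greedy rule give $g_S(z)\le\min\{\beta,c_z/\xi\}$. In particular, $\xi\le c_z/\eta$. Hence
$$R(\xi)\le g(Z)-g(S)\le\sum_{z\in O'}g_S(z)\le\sum_{z\in O:\ \xi\le c_z/\eta}\min\{\beta,c_z/\xi\}.$$
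The last expression also bounds $R(\xi)=0$ when there is no such step. In its integral, $z$ contributes
$$\int_0^{c_z/\eta}\min\{\beta,c_z/\xi\}\,d\xi=c_z\,(1+\ln(\beta/\eta)).\qquad∎$$

**Definition 2.** For $W\subseteq U$, relax the instance in two ways: keep only the demand pairs contained in $W\cup\{a\}$, and give the nodes of $W\cup\{a\}$ infinite capacity. A set $I\subseteq F$ is *$W$-feasible* if it is feasible for the relaxed instance.

Every feasible set, and in particular $F$, is $W$-feasible. The following statement is proved in the next section.

**Theorem 5.** *The $W$-feasible sets are the spanning sets of a matroid on $F$, whose rank function $\mathrm{rk}_W$ is computable in polynomial time. Moreover, $\mathrm{rk}_W(F_z)\le p^*$ for all $z\in U$, and $\mathrm{rk}_W(F_z)\le q_z$ for all $z\in U\setminus W$.*

Let $\rho$ be the power of $2$ with $1/(4\gamma)<\rho\le1/(2\gamma)$.

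**Lemma 2.** *One can construct in polynomial time a list $\mathcal W$ of $O(n^3)$ subsets of $U$ such that a uniformly random $W\in\mathcal W$ has the following properties. Each node of $U$ belongs to $W$ with probability $\rho$. For disjoint $T,\Gamma\subseteq U$ with $|T|\le2$ and $|\Gamma|\le\gamma$,*
$$\Pr[T\subseteq W,\ \Gamma\cap W=\emptyset]\ge\rho^{|T|}/2 .$$

*Proof.* Identify $U$ with a subset of a field of characteristic $2$ whose size lies between $4n$ and $8n$. Fix a subset $B$ of the field of density $\rho$. For every polynomial $f$ of degree at most $2$, list the set $\{u\in U:f(u)\in B\}$.

The events $u\in W$ have probability $\rho$ and are 3-wise independent. By the union bound, the probability in question is at least $\rho^{|T|}-\gamma\rho^{|T|+1}\ge\rho^{|T|}/2$. ∎

Our progress function is
$$g(I)=\frac1{|\mathcal W|}\sum_{W\in\mathcal W}\mathrm{rk}_W(I),\qquad I\subseteq F .$$
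It is non-decreasing, submodular, and computable in polynomial time, and $g(\emptyset)=0$.

To analyze it we use the cut condition. A *biset* is a pair $\hat X=(X,X^+)$ with $X\subseteq X^+\subseteq V$. Its *boundary* is $\Gamma(\hat X)=X^+\setminus X$, and its *complement* is $\hat X^c=(V\setminus X^+,V\setminus X)$. For a graph or edge set $J$, let $\delta_J(\hat X)$ consist of the edges of $J$ between $X$ and $V\setminus X^+$. Put
$$\varphi(\hat X)=q(\Gamma(\hat X))+|\delta_G(\hat X)| .$$
Menger's Theorem states that
$$\lambda^q_{G+I}(u,v)=\min\{\varphi(\hat X)+|\delta_I(\hat X)|:\ u\in X,\ v\notin X^+\}.\tag{1}$$
Both summands are unchanged by complementation.

**Lemma 3.** *If $I$ is feasible, then $g(I)=g(F)$. Otherwise $g(I)\le g(F)-\rho^2/2$, and on centered instances $g(I)\le g(F)-\rho/2$.*

*Proof.* A feasible set spans every one of the matroids, which gives the first claim.

If $I$ is infeasible, then by (1) there are $uv\in D$ and $\hat X$ with $u\in X$, $v\notin X^+$, and $\varphi(\hat X)+|\delta_I(\hat X)|<r_{uv}$. Let $\Gamma=\Gamma(\hat X)$. Since $q(\Gamma)<k$, we have $|\Gamma|\le\gamma$. Also $a\notin\Gamma$, since otherwise $\delta_F(\hat X)=\emptyset$ and $F$ would be infeasible.

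Let $T=\{u,v\}\setminus\{a\}$. If $T\subseteq W$ and $\Gamma\cap W=\emptyset$, then the same pair and biset show that $I$ is not $W$-feasible. For such $W$ we have $\mathrm{rk}_W(I)\le\mathrm{rk}_W(F)-1$. Now apply Lemma 2, noting that $|T|=1$ on centered instances. ∎

For edge-costs we run the greedy algorithm on $g$. For node-costs we may assume that $c_a=0$, because every nonempty solution pays for $a$. We then run the algorithm on $g'(S)=g(F_S)$, $S\subseteq U$. This function is non-decreasing and submodular, since the sets $F_z$ partition $F$. By Lemma 3, in both cases the covers are exactly the feasible solutions. It remains to apply Lemma 1.

**(i)** Take $\beta=1$ and $\eta=\rho^2/2>1/(32\gamma^2)$. The ratio is at most $2\ln\gamma+1+\ln32<2\ln\gamma+5$.

**(ii)** Take the same $\eta$ and, by Theorem 5, $\beta=p^*$.

**(iii)** A node $z$ lies in a $\rho$ fraction of the sets $W$, so Theorem 5 gives $g'(\{z\})\le q_z+\rho k$. With $\beta=q_{\max}+\rho k$ and $\eta=\rho/2$,
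$$\beta/\eta\le8\gamma q_{\max}+2k\le10\,k\,q_{\max}/q_{\min}.$$
The claim follows, since $1+\ln10<4$.

**(iv)** If $q\equiv k$, then feasibility coincides with $U$-feasibility. Use $\mathrm{rk}_U$ in place of $g$, with $\beta=p^*$ and $\eta=1$. ∎

## 4 Proof of Theorem 5

Fix $W\subseteq U$, and let $\mathcal B$ be the family of bisets with $a\notin X^+$ and $\Gamma(\hat X)\cap W=\emptyset$. For $\hat X\in\mathcal B$, let $r(\hat X)$ be the largest requirement of a demand pair in $W\cup\{a\}$ with exactly one end in $X$, or $0$ if there is no such pair. Put $h=r-\varphi$.

Let $I(X)$ denote the number of edges of $I$ from $a$ to $X$. By (1) and complementation, $I$ is $W$-feasible if and only if
$$I(X)\ge h(\hat X)\qquad\text{for all }\hat X\in\mathcal B.\tag{2}$$

Intersections and unions of bisets are taken componentwise, and $\hat X\setminus\hat Y=\hat X\cap\hat Y^c=(X\setminus Y^+,X^+\setminus Y)$. The boundary of each of these bisets is contained in $\Gamma(\hat X)\cup\Gamma(\hat Y)$, so $\mathcal B$ is closed under the three operations.

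**Lemma 4 (cf. [8]).** *Any $\hat X,\hat Y\in\mathcal B$ satisfy at least one of*
$$h(\hat X)+h(\hat Y)\le h(\hat X\cap\hat Y)+h(\hat X\cup\hat Y),\tag{3}$$
$$h(\hat X)+h(\hat Y)\le h(\hat X\setminus\hat Y)+h(\hat Y\setminus\hat X).\tag{4}$$

*Proof.* All bisets satisfy $\varphi(\hat X)+\varphi(\hat Y)\ge\varphi(\hat X\cap\hat Y)+\varphi(\hat X\cup\hat Y)$. Indeed, each node contributes equally to both sides, and each edge contributes at least as much to the left side. Applying this to $\hat X$ and $\hat Y^c$ gives $\varphi(\hat X)+\varphi(\hat Y)\ge\varphi(\hat X\setminus\hat Y)+\varphi(\hat Y\setminus\hat X)$. So it suffices to prove (3) or (4) with $r$ in place of $h$.

Partition $W\cup\{a\}$ into its intersections $P_1,P_2,P_3,P_4$ with
$$X\cap Y,\qquad X\setminus Y,\qquad V\setminus(X\cup Y),\qquad Y\setminus X.$$
Let $R_i$ be the largest requirement of a pair in $W\cup\{a\}$ with exactly one end in $P_i$, or $0$ if there is none. The boundaries avoid $W\cup\{a\}$, so $R_1,\dots,R_4$ are the values of $r$ on $\hat X\cap\hat Y$, $\hat X\setminus\hat Y$, $\hat X\cup\hat Y$, $\hat Y\setminus\hat X$, respectively.

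Both $\max\{R_1,R_2\}$ and $\max\{R_3,R_4\}$ are at least $r(\hat X)$. Both $\max\{R_2,R_3\}$ and $\max\{R_4,R_1\}$ are at least $r(\hat Y)$. Hence, of the two cyclic neighbors of a smallest $R_i$, one is at least $r(\hat X)$ and the other is at least $r(\hat Y)$. These neighbors are $R_1,R_3$ or $R_2,R_4$. ∎

**Lemma 5.** *Let $I,J$ be $W$-feasible, and let $e\in I\setminus J$. If $I-e$ is not $W$-feasible, then $I-e+f$ is $W$-feasible for some $f\in J\setminus I$.*

*Proof.* Let $e=az$. The set $I-e$ violates (2) precisely on the nonempty family
$$\mathcal C=\{\hat X\in\mathcal B:\ z\in X,\ I(X)=h(\hat X)\},$$
and each violation is by one unit.

Let $\hat X,\hat Y\in\mathcal C$. Inequality (4) would imply
$$I(X)+I(Y)\le I(X\setminus Y^+)+I(Y\setminus X^+)\le I(X)+I(Y)-2,$$
because $z\in X\cap Y$. Thus (3) holds, and
$$I(X)+I(Y)\le h(\hat X\cap\hat Y)+h(\hat X\cup\hat Y)\le I(X\cap Y)+I(X\cup Y)=I(X)+I(Y).$$
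Equality holds throughout, so $\hat X\cap\hat Y\in\mathcal C$.

Consequently the intersection $\hat C$ of all members of $\mathcal C$ belongs to $\mathcal C$. We have $J(C)\ge h(\hat C)=I(C)$, and $e$ is counted by $I(C)$ but not by $J(C)$. So some $f\in J\setminus I$ joins $a$ to $C$. Adding $f$ repairs every violation. ∎

Let $I$ be a $W$-feasible set of minimum size, and let $J$ be an inclusion-minimal one. Repeated use of Lemma 5 turns $I$ into a $W$-feasible subset of $J$ of the same size, so $|I|=|J|$. Thus all minimal $W$-feasible sets have the same size, and Lemma 5 is the base exchange axiom for them. They are therefore the bases of a matroid, whose spanning sets are the $W$-feasible sets.

Given $I$, every inclusion-minimal $J$ for which $I\cup J$ is spanning has size $\mathrm{rk}_W(F)-\mathrm{rk}_W(I)$. We find such a $J$ by starting from $F\setminus I$ and deleting edges while $W$-feasibility is preserved, which is tested by maximum flow computations. Doing this for $I$ and for $\emptyset$ gives $\mathrm{rk}_W(I)$. If multiplicities are given in binary, we process each $F_z$ by binary search.

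Finally, extend a maximum independent subset of $F_z$ to a base. In the relaxed instance each demand pair is served by at most $k$ paths, and each path uses at most one edge of $F_z$. If $z\notin W$, at most $q_z$ of these paths use such an edge. The edges of $F_z$ are interchangeable, so by minimality the base contains at most $k$ of them, and at most $q_z$ if $z\notin W$. This gives both rank bounds. ∎

## 5 Proof of Theorem 3

Let $[L]=\{1,\dots,L\}$. A *box* in $[L]^t$ is a product of $t$ arbitrary subsets of $[L]$.

> **$t$-Box Cover**
> *Instance:* $m$ boxes $z\subseteq[L]^t$ with costs $c_z$.
> *Objective:* Cover $[L]^t$ by boxes of minimum total cost.

The following statement is proved in the next section.

**Theorem 6.** *For every fixed integer $t\ge1$ and every fixed $\delta>0$, it is NP-hard to approximate $t$-Box Cover within $(1-3\delta)\,t\ln L$, even if $m\le L^\delta$.*

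Below, $\delta$ is small compared with $\varepsilon$, and we may assume that $L$ is large. A *forbidden* node is one whose cost is $1+3k\sum_zc_z$. No solution within the ratios considered contains a forbidden node. We may also assume that every source set contains all nodes of cost $0$.

Two of our gadgets force paths by saturating the neighbors of a terminal, in the spirit of the padding arguments of [3, 11].

**Observation 2.** *Suppose that $\deg(u)$ edge-disjoint paths have $u$ as an end. Let $x$ be joined to $u$ by $q_x$ edges, and suppose that $x$ lies on at most $q_x$ of the paths. Then $x$ is next to $u$ on every path that contains it.*

Indeed, all edges at $u$ are used, and the paths that use the edges $ux$ exhaust the capacity of $x$.

### Survivable SL, $\hat\kappa$-SL and $\kappa'$-SL

Fix integers $t_1\ge1$ and $0\le t_2\le t_1$, and take an instance of $(t_1+t_2)$-Box Cover. By grouping coordinates, view the cube as $[L_1]\times[L_2]$, where $L_1=L^{t_1}$ and $L_2=L^{t_2}$, and view each box as $z=z^1\times z^2$. A *thick edge* consists of $L_2$ parallel edges. Construct the following graph.

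- The nodes $u_i,u_i'$ for $i\in[L_1]$ and $w_e$ for $e\in[L_2]$ have capacity $1$. For each box $z$, the nodes $x_z,x_z'$ have capacity $L_2$.
- The nodes $u_i$ form a clique. There are single edges $u_iu_i'$ and $u_iw_e$ for all $i,e$, and $w_ex_z$ for $e\in z^2$.
- There is a thick edge $x_zx_z'$ for each $z$. A thick edge joins $u_i$ to $x_z'$ if $i\in z^1$, and to $x_z$ otherwise.

The nodes $u_i',x_z'$ have cost $0$, the node $x_z$ has cost $c_z$, and the remaining nodes are forbidden. Each $u_i$ has demand
$$k=\deg(u_i)=L_1+(m+1)L_2 .$$
All other demands are $0$, and the bonuses are arbitrary. We claim that $S$ is feasible exactly when the boxes $z$ with $x_z\in S$ cover the cube.

Suppose that they do, and fix $i$. The following $k$ paths respect all capacities:

- the edge $u_i'u_i$, and the paths $u_j'u_ju_i$ for $j\ne i$;
- for each $z$, $L_2$ paths $x_z'u_i$ if $i\in z^1$, and $L_2$ paths $x_z'x_zu_i$ otherwise;
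- for each $e$, one path $x_zw_eu_i$, where $z$ is a chosen box containing $(i,e)$.

Conversely, let $S$ be feasible and fix $(i,e)$. Among $k$ paths from $S$ to $u_i$, consider the one that ends with $w_eu_i$. By Observation 2, it contains no other neighbor of $u_i$. As $w_e\notin S$, there is a node before $w_e$, and it must be some $x_z$ with $e\in z^2$ and $i\in z^1$. Every neighbor of this $x_z$ is a neighbor of $u_i$, so the path starts at $x_z$. Thus $x_z\in S$ and $(i,e)\in z$, which proves the claim.

We have $L^{t_1}\le k\le3L^{t_1+\delta}$ and $q_{\max}/q_{\min}=L_2\le k^{t_2/t_1}$. By Theorem 6, ratio $(1+t_2/t_1-O(\delta))\ln k$ is NP-hard. Choosing $t_2/t_1\le\theta$ close to $\theta$ proves (ii). For $t_2=0$ we have $q\equiv1$, which proves (i) for $\hat\kappa$-SL and $\kappa'$-SL.

### $\lambda$-SL

Take $t=1$, and let $f_e$ be the number of boxes that contain $e\in[L]$. Create a node $s$ of cost $0$, a node $x_z$ of cost $c_z$ for each box, and forbidden nodes $u$ and $w_e$ for $e\in[L]$. Add $f_e$ edges $sw_e$, one edge $w_eu$, one edge $w_ex_z$ whenever $e\in z$, and $|z|$ edges $x_zu$. The only positive demand is
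$$d_u=k=\deg(u)\le(m+1)L .$$

If no chosen box contains $e$, then $\{u,w_e\}\cup\{x_z:e\in z\}$ contains no source. The number of edges leaving this set is
$$\Big(k-1-\sum_{z\ni e}|z|\Big)+f_e+\sum_{z\ni e}(|z|-1)=k-1,$$
so the source set is infeasible.

Suppose instead that the chosen boxes cover $[L]$. For each chosen $z$, use the $|z|$ edges $x_zu$. For each other $z$, use the paths $sw_ex_zu$ with $e\in z$. At least one edge $sw_e$ remains for every $e$, and it gives a path $sw_eu$. These are $k$ edge-disjoint paths. Since $k\le2L^{1+\delta}$, this completes the proof of (i).

### Star-SN and Star-NA

Take $t=2$ and $L_2=1$, or $t=3$ and $L_2=L$. In both cases view the cube as $[L]\times[L_2]\times[L]$, and each box as $z^1\times z^2\times z^3$. Thick edges again have multiplicity $L_2$. The graph $G$ is as follows.

- The nodes $u_i,v_j$ for $i,j\in[L]$ and $w_e$ for $e\in[L_2]$ have capacity $1$. The center $a$ and the nodes $x_z,x_z',y_z,y_z'$ have capacity $L_2$.
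- The $2L$ nodes $u_i,v_j$ form a clique. There are single edges $u_iw_e$ for all $i,e$, and $w_ex_z$ for $e\in z^2$.
- There are thick edges $x_z'x_z$, $x_zy_z$, $y_zy_z'$, $u_iy_z'$, $v_jx_z'$ and $v_ja$, for all $i,j,z$.
- A thick edge joins $u_i$ to $x_z'$ if $i\in z^1$, and to $x_z$ otherwise. A thick edge joins $v_j$ to $y_z'$ if $j\in z^3$, and to $y_z$ otherwise.

The set $F$ consists of the thick edges $ay_z$. For $t=2$, the single edge $ay_z$ costs $c_z$. For $t=3$, the node $y_z$ costs $c_z$ and all other nodes cost $0$. In both cases we may assume that a solution takes each thick edge entirely or not at all, and we call $z$ *chosen* if $ay_z$ is taken. Each pair $u_iv_j$ has requirement
$$k=\deg(u_i)=2L-1+(2m+1)L_2 .$$

If the chosen boxes cover the cube, then the following $k$ paths join $u_i$ to $v_j$ and respect all capacities:

- $2L-1$ paths inside the clique;
- for each $z$, $L_2$ paths $u_ix_z'v_j$ if $i\in z^1$, and $L_2$ paths $u_ix_zx_z'v_j$ otherwise;
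- for each $z$, $L_2$ paths $u_iy_z'v_j$ if $j\in z^3$, and $L_2$ paths $u_iy_z'y_zv_j$ otherwise;
- for each $e$, one path $u_iw_ex_zy_zav_j$, where $z$ is a chosen box containing $(i,e,j)$.

Conversely, take a feasible solution, a point $(i,e,j)$, and $k$ paths from $u_i$ to $v_j$. Observation 2 applies to every neighbor of $u_i$ other than $v_j$. Hence the path $P$ that starts with $u_iw_e$ continues to some $x_z$ with $i\in z^1$ and $e\in z^2$, and from there to $y_z$.

If $j\notin z^3$, then the $L_2$ paths that start with $u_iy_z'$ must also continue to $y_z$, and together with $P$ they exceed its capacity. So $j\in z^3$, and $y_z$ is not adjacent to $v_j$. The only possible next edge of $P$ is then $y_za$. Thus $z$ is chosen and contains $(i,e,j)$.

In both cases $k\le5L^{1+\delta}$, so ratio $(t-O(\delta))\ln k$ is NP-hard. For $t=2$ we have $q\equiv1$, and giving the edges of $G$ cost $0$ yields a Star-SN instance. This proves (iii).

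### $\kappa$-SL

For every fixed $f\ge3$, Vertex Cover in $f$-uniform hypergraphs is NP-hard to approximate within $f-1-\varepsilon$ [5]. Take $f=k-1$. For each vertex $z$, create a node $x_z$ of cost $c_z=1$ with a pendant neighbor of cost $0$. For each hyperedge $e$, create a forbidden node $u_e$ of demand $k$. Join it to each $x_z$ with $z\in e$ by two paths of length two, with new forbidden middle nodes. All other demands are $0$.

If none of these $k-1$ nodes $x_z$ is a source, then they separate $u_e$ from all sources, and there are at most $k-1$ paths. If one of them is a source, then it supplies two paths, and each of the others supplies one, from itself or from its pendant neighbor. So feasible source sets correspond to vertex covers of the same cost, which proves (iv). ∎

## 6 Proof of Theorem 6

A *Label Cover* instance consists of a bipartite multigraph with sides $A,B$, a probability distribution on its edges, an alphabet $\Sigma$, and a partial map $\pi_e:\Sigma\to\Sigma$ for each edge. A labeling of the nodes *satisfies* $e=xy$, where $x\in A$ and $y\in B$, if $\pi_e$ maps the label of $x$ to the label of $y$. The *value* of the instance is the maximum, over labelings, of the probability that a random edge is satisfied. We use two known results.

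**Theorem 7 (Dinur and Steurer [6]).** *For Label Cover instances of size $N$ with $|\Sigma|\le N$, it is NP-hard to distinguish value $1$ from value at most $1/\log^3N$.*

**Theorem 8 (Naor, Schulman and Srinivasan [15]; see also [7]).** *Fix an integer $Q\ge2$. For $s\le N$ there is a family $\mathcal H_0$ of at most $(Q/(Q-1))^s\,s^{O(\log s)}\log N$ maps $[N]\to[Q]$ with the following property. For every $\Lambda\subseteq[N]$ with $|\Lambda|\le s$ and every $\phi:\Lambda\to[Q]$, some $h\in\mathcal H_0$ differs from $\phi$ at every point of $\Lambda$. The family can be constructed in time polynomial in $N$ and in this size bound.*

We may assume that $\delta<1/3$, that $\Sigma=[N]$, and that $N$ is large. Set
$$Q=\lceil1/\delta\rceil+1,\qquad K=Q^t,\qquad s=\Big\lceil \frac{Q(K+t)}{\delta}\ln N\Big\rceil,\qquad \ell=tQ^{t-1}s .$$
Then $N^{K+t}\le e^{\delta s/Q}$ and $(Q/(Q-1))^s\le e^{(1+\delta)s/Q}$. We first extend Theorem 8 to products.

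**Lemma 6.** *One can construct in polynomial time a list $\mathcal H$ of maps $[N]\to[Q]$, with $e^{s/Q}\le|\mathcal H|\le N^te^{(1+\delta)s/Q}$, that has the following property. For every $\Lambda\subseteq[N]$ with $|\Lambda|\le\ell$ and every $\phi:\Lambda\to[Q]^t$, there are $h_1,\dots,h_t\in\mathcal H$ such that $(h_1(\sigma),\dots,h_t(\sigma))\ne\phi(\sigma)$ for all $\sigma\in\Lambda$.*

*Proof.* List every map obtained by cutting $[N]$ into $t$ possibly empty intervals, using a member of $\mathcal H_0$ on one interval, and using a constant on each other interval. There are at most $tQ^{t-1}(N+1)^{t-1}|\mathcal H_0|$ such maps. This gives the upper bound, since $s^{O(\log s)}\log N=N^{o(1)}$. Repeat maps if necessary to meet the lower bound.

Given $\Lambda$ and $\phi$, cut $[N]$ into intervals $N_1,\dots,N_t$, each containing at most $Q^{t-1}s$ members of $\Lambda$. Fix $j$. By averaging, there are constants $b_i\in[Q]$ for $i\ne j$ such that at most $s$ labels $\sigma\in\Lambda\cap N_j$ satisfy $\phi_i(\sigma)=b_i$ for all $i\ne j$.

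On $N_j$, let $h_i\equiv b_i$ for $i\ne j$, and let $h_j$ agree with a member of $\mathcal H_0$ that differs from $\phi_j$ on these at most $s$ labels. Doing this for every $j$ defines $h_1,\dots,h_t\in\mathcal H$ as required. ∎

A *test* is a tuple $T=(e_\tau:\tau\in[Q]^t)$ of $K$ edges, not necessarily distinct, with a common end in $B$. Let $x_\tau$ be the end of $e_\tau$ in $A$. The set $\mathcal T$ of tests has size at most $N^K$.

To sample a *random test*, take the end $y\in B$ of a random edge. Then draw the edges $e_\tau$ independently from the edge distribution conditioned on $y$. Each $e_\tau$ has the original edge distribution.

Identify $[L]$ with $\mathcal T\times\mathcal H$, so that
$$e^{s/Q}\le L\le e^{(1+2\delta)s/Q}.$$
In particular, $L$ is polynomial in $N$. There are two kinds of boxes.

- For each test $T$ and each $j\in\{2,\dots,t\}$, a box of cost $0$ consists of the points whose first coordinate has test $T$ and whose $j$th coordinate has a different test.
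- For each $\tau\in[Q]^t$, $x\in A$ and $\sigma\in\Sigma$, there is a box $(\tau,x,\sigma)$. Its cost is the probability that a random edge has end $x$. Its $j$th side is
$$\{(T,h):\ x_\tau=x,\ \ \pi_{e_\tau}(\sigma)\text{ is defined},\ \ h(\pi_{e_\tau}(\sigma))=\tau_j\}.$$

The number of boxes is $m\le tN^K+KN^2\le N^{K+t}\le L^\delta$. The boxes of the first kind leave uncovered exactly the points of the form $((T,h_1),\dots,(T,h_t))$.

**Lemma 7.** *If the value is $1$, then there is a cover of cost $K$.*

*Proof.* Take a labeling that satisfies all edges. Choose all boxes of the first kind, and all boxes $(\tau,x,\sigma)$ in which $\sigma$ is the label of $x$. The total cost is $K$.

Consider a point $((T,h_1),\dots,(T,h_t))$, and let $\sigma'$ be the label of the common end in $B$ of the edges of $T$. For $\tau=(h_1(\sigma'),\dots,h_t(\sigma'))$, the chosen box with indices $\tau$ and $x_\tau$ contains this point. ∎

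**Lemma 8.** *If there is a cover of cost at most $(1-\delta)\ell$, then the value is at least $\delta/(K\ell)^2$.*

*Proof.* Let $\Lambda_\tau(x)$ be the set of labels $\sigma$ for which $(\tau,x,\sigma)$ is in the cover. For a random test, the expectation of $\sum_\tau|\Lambda_\tau(x_\tau)|$ equals the cost of the cover. By Markov's inequality, this sum is at most $\ell$ with probability at least $\delta$.

For such a test $T$, the $K$ sets $\pi_{e_\tau}(\Lambda_\tau(x_\tau))$ cannot be pairwise disjoint. If they were, define $\phi$ to equal $\tau$ on the set with index $\tau$, and take $h_1,\dots,h_t$ from Lemma 6. The point $((T,h_1),\dots,(T,h_t))$ would then be uncovered.

Hence there are fixed $\tau\ne\tau'$ for which the following event has probability at least $\delta/K^2$: the sets $\Lambda_\tau(x_\tau)$ and $\Lambda_{\tau'}(x_{\tau'})$ have size at most $\ell$, and their images under $\pi_{e_\tau}$ and $\pi_{e_{\tau'}}$ intersect.

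Label each $x\in A$ by a uniformly random member of $\Lambda_\tau(x)$. For each $y\in B$, draw an edge $e'=x'y$ from the distribution conditioned on $y$, draw $\sigma'\in\Lambda_{\tau'}(x')$ uniformly, and label $y$ by $\pi_{e'}(\sigma')$. Use an arbitrary label whenever a choice is undefined.

A random edge $e=xy$ and the edge $e'$ drawn at $y$ are distributed as $(e_\tau,e_{\tau'})$. Given the event above, $e$ is satisfied with probability at least $1/\ell^2$. The lemma follows. ∎

Since $\ell=O(\log N)$, we have $\delta/(K\ell)^2>1/\log^3N$ for large $N$. By Theorem 7 and Lemmas 7 and 8, it is NP-hard to distinguish optimum at most $K$ from optimum greater than $(1-\delta)\ell$. The quotient is
$$\frac{(1-\delta)\ell}{K}=(1-\delta)\frac{ts}{Q}\ \ge\ \frac{1-\delta}{1+2\delta}\,t\ln L\ \ge\ (1-3\delta)\,t\ln L .$$
This proves Theorem 6. ∎
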